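\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A universal critical speed for the stability of forced waves of Keller-Segel models in shifting environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the uniqueness and stability of forced waves of the chemotaxis system
\[
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(r(x-ct)-bu),& x\in\R,\\
0=v_{xx}-\nu v+\mu u,& x\in\R,
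\end{cases}
\]
where $b>2\chi\mu>0$, $r$ is constant near $\pm\infty$, and $r(-\infty)<0<r(\infty)=r^*=\sup r$. Without chemotaxis, the forced wave is stable at every speed at which it exists. We show that a slowly degrading chemoattractant, however weak, creates a critical speed $\ga^*\sqrt{r^*}$, where $\ga^*\in(0,2)$ is an absolute constant. For each $c>-2\sqrt{r^*}$ and all small $\nu$, there is exactly one forced wave. It is unstable if $c>\ga^*\sqrt{r^*}$. When $b\ge6\chi\mu$, it is stable if $c<\ga^*\sqrt{r^*}$, and time-periodic waves bifurcate near the critical speed. The same threshold, with $|c|$ in place of $c$, governs forced waves in long bounded habitats.
\end{abstract}

\section{Introduction}

This paper deals with the Keller-Segel system
\begin{equation}\label{KS}
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(r(x-ct)-bu),& x\in\R,\\
0=v_{xx}-\nu v+\mu u,& x\in\R,
\end{cases}
\end{equation}
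with $\chi,b,\mu,\nu>0$ and $c\in\R$. A population of density $u$ lives in a habitat that moves with speed $c$. It climbs the gradient of a chemical $v$, which it produces at rate $\mu$ and which degrades at rate $\nu$. The range of the signal is $\nu^{-1/2}$. We consider two kinds of habitat.

\medskip
\noindent{\bf Case 1.} {\it A favorable half-line: $r$ is H\"older continuous, $r(x)=r^*>0$ for $x\ge0$, $r(x)=r_*<0$ for $x\ll-1$, and $r_*\le r\le r^*$.}

\medskip
\noindent{\bf Case 2.} {\it A bounded favorable patch: $r(x)=\min\{r_1(x),r_2(L-x)\}$, where $L>0$ and $r_1,r_2$ are as in Case 1 with the same $r^*$.}

\medskip
These are habitats of the two types studied by Shen and Xue \cite{SX}, with transition zones of finite width, as in their simulations. No monotonicity is assumed. In the frame of the habitat, \eqref{KS} reads
\begin{equation}\label{frame}
u_t=u_{xx}+cu_x-\chi(uv_x)_x+u(r(x)-bu),\qquad 0=v_{xx}-\nu v+\mu u.
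\end{equation}
A {\it forced wave} is a bounded positive stationary solution of \eqref{frame}. In Case 1 we require $u(-\infty)=0$ and $u(\infty)=r^*/b$, and speak of a {\it forced front}. In Case 2 we require $u(\pm\infty)=0$, and speak of a {\it forced pulse}.

When $\chi=0$, forced waves describe the long-time dynamics. Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ} proved that a forced pulse, if it exists, is unique and attracts all positive solutions. For monotone habitats, Hu and Zou \cite{HZ} constructed forced fronts, and Wang and Zhao \cite{WZ} proved their uniqueness and global stability. See also \cite{BF}.

When $\chi>0$ there is no comparison principle. Persistence and spreading were studied in \cite{SX0}. In \cite{SX}, forced pulses were constructed for small $\chi$, and forced fronts under the condition
\begin{equation}\label{H1}
b>2\chi\mu,\qquad c>\frac{\chi\mu r^*}{2\sqrt\nu(b-\chi\mu)}-2\sqrt{\frac{r^*(b-2\chi\mu)}{b-\chi\mu}}.
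\end{equation}
On the basis of simulations, it was conjectured there that the forced wave is unique and stable in some parameter region \cite[Remarks 5.1(4) and 5.2(3)]{SX}. Xue and Zhao \cite{XZ} have since extended the existence of fronts to time-periodic habitats. Vo \cite{Vo} obtained a locally unique branch of fronts for weak taxis. For constant $r$, Shen \cite{Sh} proved the uniqueness and stability of sufficiently fast traveling waves. To our knowledge, no earlier result for \eqref{KS} gives uniqueness among all forced waves or decides their stability.

We study both questions for long-range signals. Uniqueness holds, but stability is lost at a speed that has no counterpart when $\chi=0$.

\subsection{Statement of the main results}

Let $C^b_{\rm unif}(\R)$ be the space of bounded uniformly continuous functions. A forced wave is {\it stable} if the linearization of \eqref{frame} on this space has its spectrum in $\{\Re\lambda<0\}$. It is {\it unstable} if the linearization has an eigenvalue with $\Re\lambda>0$. By \cite[Theorems 5.1.1 and 5.1.3]{He} and parabolic smoothing, these properties imply local exponential stability and Lyapunov instability, respectively, in the sup norm.

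For $\ga>-2$, define
\begin{equation}\label{D}
\theta(p)=\int_0^p\frac{dy}{1+\ga y+y^2},\qquad
D_\ga(\Lambda)=1+\int_0^1(\ga+2p)e^{-\Lambda\theta(p)}\,dp .
\end{equation}
Let $\ga^*$ be the least $\ga$ for which $D_\ga$ has a zero with $\Re\Lambda\ge0$. Lemma \ref{char} shows that $0<\ga^*<2$. Numerical quadrature, which is not used in the proofs, gives $\ga^*\approx0.9$.

\begin{tm}\label{T1}
Let $r$ be as in Case 1, $b>2\chi\mu$ and $c>-2\sqrt{r^*}$. There is $\nu_0>0$ such that the following hold for $0<\nu<\nu_0$.
\begin{itemize}
\item[(1)] There is exactly one forced front. It takes the value $r^*/(2b)$ at a single point, located at $(|\ln\nu|+O(1))/(2\sqrt\nu)$.
\item[(2)] If $c>\ga^*\sqrt{r^*}$, the front is unstable. More precisely, every zero $\Lambda$ of $D_{c/\sqrt{r^*}}$ with $\Re\Lambda>0$ gives a nonreal eigenvalue $\sqrt{\nu r^*}\,(\Lambda+o(1))$ as $\nu\to0$.
\item[(3)] If $c<\ga^*\sqrt{r^*}$ and $b\ge6\chi\mu$, the front is stable.
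\end{itemize}
\end{tm}

\begin{tm}\label{T2}
Let $r$ be as in Case 1 and $b\ge6\chi\mu$. For small $\nu$, a Hopf bifurcation occurs at a speed $c_\nu$, and $c_\nu\to\ga^*\sqrt{r^*}$ as $\nu\to0$. That is, there are speeds $c_j\to c_\nu$ and positive, nonstationary, time-periodic solutions $u_j$ of \eqref{frame} with $c=c_j$, such that $u_j(t,-\infty)=0$, $u_j(t,\infty)=r^*/b$, and $u_j$ converges uniformly to the forced front with speed $c_\nu$.
\end{tm}

\begin{tm}\label{T3}
Let $r$ be as in Case 2, $b>2\chi\mu$ and $|c|<2\sqrt{r^*}$. For every small $\nu$ there is $L_\nu$ such that, for $L>L_\nu$, there is exactly one forced pulse. It is unstable if $|c|>\ga^*\sqrt{r^*}$. It is stable if $|c|<\ga^*\sqrt{r^*}$ and $b\ge6\chi\mu$.
\end{tm}

\begin{rk}
\begin{itemize}
\item[(1)] The critical speed does not depend on $\chi$, $b$, $\mu$ or the shape of $r$, although $\nu_0$ does. The instability is not of Turing type: for $b>2\chi\mu$, the state $r^*/b$ of the homogeneous problem attracts all uniformly positive solutions \cite{SS}.

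\item[(2)] The mechanism can be described informally as follows. Attraction pulls the population away from the habitat edge. The front settles where the drift felt at the edge, relative to the habitat, equals $2\sqrt{r^*}$. At this value a small population at the edge neither grows nor decays. If the front comes closer, that population declines, and the front feels the decline only after a long travel time. The function $D_\ga$ is the characteristic function of this delayed feedback.

\item[(3)] The selection of a front position by the transition from convective to absolute instability is known for prescribed heterogeneities; see \cite{GKSV}. A limit without cell diffusion, like the one in Section 2.3, was used for chemorepulsion in \cite{GHT}.

\item[(4)] The stability we prove is local, and all results concern small $\nu$. We leave open the stability below the critical speed when $2\chi\mu<b<6\chi\mu$. The constant $6$ enters only through Lemma \ref{inner}.
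\end{itemize}
\end{rk}

Section 2 contains preliminary lemmas, including the analysis of $D_\ga$. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{Preliminary lemmas}

\subsection{Rescaling and existence}

Put
\[
\ep=\sqrt{\nu/r^*},\qquad \ga=c/\sqrt{r^*},\qquad \ka=\chi\mu/b\in(0,\tfrac12).
\]
Measure $t$, $x$, $u$, $v$ in units of $1/r^*$, $1/\sqrt\nu$, $r^*/b$, $\mu r^*/(\nu b)$. Then \eqref{frame} becomes
\begin{equation}\label{scaled}
u_t=\ep^2u_{xx}+\ep\ga u_x-\ka(uv_x)_x+u\big(R(x/\ep)-u\big),\qquad v=K*u,\quad K(x)=\tfrac12e^{-|x|},
\end{equation}
where $R(y)=r(y/\sqrt{r^*})/r^*$. In Case 1, $R\le1$, $R=1$ on $[0,\infty)$, and $R=R_-<0$ on some $(-\infty,-y_0]$. A forced wave $(U,V)$ satisfies
\begin{equation}\label{steady}
\ep^2U''+(\ep\ga-\ka V')U'+U\big(R-\ka V-(1-\ka)U\big)=0,\qquad V''=V-U.
\end{equation}
The maximum principle gives $U,V\le1/(1-\ka)<2$. Also $|V'|\le V$. We write
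\[
f=1-\ka V-(1-\ka)U,\qquad q=U'/U,\qquad \delta_0=\frac{1-2\ka}{3(1-\ka)},
\]
so that $f\ge\delta_0$ wherever $U\le2\delta_0$. From now on, $C$ and $c_0$ denote positive constants that may change from line to line.

The linearization at $U$ is
\[
\cL\phi=\ep^2\phi''+\ep\ga\phi'-\ka(\phi V'+Uz')'+(R-2U)\phi,\qquad z=K*\phi .
\]
It is sectorial. Since $\ka<1/2$, it is a relatively compact perturbation of an operator $\ep^2\phi''+\ep\ga\phi'-h\phi-\ka Uz$ with $\inf(h-\ka U)>0$. Hence its spectrum in some half-plane $\{\Re\lambda\ge-\delta\}$ consists of finitely many eigenvalues of finite multiplicity. Eigenfunctions with $\Re\lambda\ge0$ vanish at $\pm\infty$.

\begin{lem}[{\cite[Lemma 2.1]{SX}}]\label{liou}
If $R\equiv1$ and $0\le\ka<1/2$, every bounded entire solution of \eqref{scaled} with positive infimum is identically $1$.
\end{lem}

\begin{lem}\label{basic}
Let $U$ be a forced front.
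\begin{itemize}
\item[(1)] If $x\ge0$ and $U(x)\le2\delta_0$, then $U'(x)>0$. Hence $U(y)\ge\delta_0U(x)$ for $y\ge x\ge0$.
\item[(2)] $U'>0$ on $(-\infty,-\ep y_0]$, and $\int_{-\infty}^0U\le C\ep$, where $C$ depends only on $R$ and a bound for $|\ga|$.
\end{itemize}
Part (2) also holds for forced pulses, and by reflection at their right end.
\end{lem}

\begin{proof}
(1) On $[0,\infty)$, every critical point with $U\le2\delta_0$ is a strict maximum. So if $U'(x)\le0$, then $U$ decreases on $[x,\infty)$, contrary to $U(\infty)=1$.

(2) On $(-\infty,-\ep y_0]$, every critical point is a strict minimum. Since $U(-\infty)=0$, there is none. Also $U$ decays exponentially at $-\infty$, because $R_-<0$. Let $M_1=\int_{-\infty}^xU$ and $M_2=\int_{-\infty}^xM_1$. Integrate the stationary form of \eqref{scaled} twice, using $2UV'=(V^2-V'^2)'$. At $x=-\ep y_0$ this gives
\[
|R_-|M_2\le\ep^2U+\ep\ga M_1-\tfrac\ka2(V^2-V'^2)\le2\ep^2+\ep|\ga|M_1 .
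\]
Since $M_1^2\le4M_2$, the bound follows.
\end{proof}

Condition \eqref{H1} fails for small $\nu$, so we need an auxiliary existence statement.

\begin{lem}\label{exist}
In Case 1, a forced front exists if $\ga>-2$. In Case 2, a forced pulse exists if $|\ga|<2$ and $L$ is large.
\end{lem}

\begin{proof}
Consider Case 1. Let $\Sigma$ be the set of pairs $(\ka',U)$, where $0\le\ka'\le\ka$ and $U$ is a forced front for $\ka'$.

First, $U(0)$ is bounded below on $\Sigma$. Indeed, suppose $U_n(0)\to0$. By Harnack's inequality, $U_n$, $V_n$, $V_n'$ tend to $0$ locally uniformly. A subsequence of $U_n/U_n(0)$ then converges to a positive nondecreasing solution of
\begin{equation}\label{lin0}
\ep^2U''+\ep\ga U'+U=0
\end{equation}
on $[0,\infty)$. No such solution exists for $\ga>-2$. By Lemmas \ref{liou} and \ref{basic}, the limits $U(\pm\infty)$ are therefore attained uniformly on $\Sigma$. Thus $\Sigma$ is compact in the $C^2$ norm.

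Work in the affine space of $C^2$ functions with these limits whose first two derivatives vanish at infinity. Near $\Sigma$, equation \eqref{steady} is smooth and Fredholm of index zero. Any solution near $\Sigma$ is positive, by the maximum principle on the left tail. So the degree modulo $2$ of \cite{Sm}, taken on a neighborhood of $\Sigma$, is independent of $\ka'$.

For $\ka'=0$ a front exists, by the sub- and supersolutions of \cite[Section 3]{SX}. Let $U_1,U_2$ be two such fronts, possibly equal. The operator $\ep^2\partial_x^2+\ep\ga\partial_x+R-U_1-U_2$ has the positive strict supersolution $U_1$, and its zero-order coefficient is negative near $\pm\infty$. Hence its kernel is trivial. The front is thus unique and nondegenerate, and the degree is $1$.

Case 2 is the same. There \eqref{lin0} has no positive solution on a long interval, and the pulse for $\ka'=0$ is given by \cite{BDNZ}.
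\end{proof}

We use two elementary tools repeatedly. First, if a complex function $w$ solves a linear equation whose coefficients are real except for a term $\lambda w$ with $\Re\lambda\ge0$, we apply the maximum principle to $|w|$ through Kato's inequality. Second, if $\ep y'=\beta y+F$ on $[x,x+d]$ and $\Re\beta\ge\beta_0>0$, then
\begin{equation}\label{back}
|y(x)|\le e^{-\beta_0d/\ep}|y(x+d)|+\beta_0^{-1}\sup|F| .
\end{equation}
We call this {\it backward integration}, and its mirror image for $\Re\beta\le-\beta_0$ {\it forward integration}. In our applications, the equation or interpolation bounds $y$ by a power of $1/\ep$, so the first term is negligible. If $\beta$ and $F$ converge locally uniformly as $\ep\to0$, then $\beta y+F\to0$. To see this, apply \eqref{back} to $y+F(x)/\beta(x)$ with $d=\sqrt\ep$.

\subsection{The characteristic function}

\begin{lem}\label{char}
We have $0<\ga^*<2$. For $-2<\ga<\ga^*$, $D_\ga$ has no zero with $\Re\Lambda\ge0$. For every $\ga>\ga^*$, it has a zero with $\Re\Lambda>0$, and all such zeros are nonreal.
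\end{lem}

\begin{proof}
Note that $D_\ga(0)=2+\ga>0$. If $-2<\ga\le0$, then $\int_0^1|\ga+2p|\,dp=1+\ga+\ga^2/2\le1$. Hence $|D_\ga-1|<1$ for $\Re\Lambda\ge0$, $\Lambda\ne0$.

Let $\ga>0$. There are no real zeros. Substitute $\theta(p)=\theta(1)t$ and $Z=\theta(1)\Lambda$. Then
\[
D_\ga=1+G(Z),\qquad G(Z)=\int_0^1h_\ga(t)e^{-Zt}\,dt,\qquad h_\ga=\theta(1)(\ga+2p)(1+\ga p+p^2).
\]
The function $h=h_\ga$ is positive and strictly increasing, and $\int_0^1h=1+\ga$. For $\ga=2\cos\varphi$ and $\tau=\varphi(1-t/2)$, one finds $p=\sin(\varphi-\tau)/\sin\tau$ and
\begin{equation}\label{h}
h_\ga(t)=\varphi\sin^2\varphi\,\frac{\cos\tau}{\sin^3\tau}.
\end{equation}
For $\ga=2\cosh\varphi$ the same formula holds with hyperbolic functions. Also $h_2(t)=(1-t/2)^{-3}$.

\smallskip
{\it Step 1. On the imaginary axis, $G\neq0$ and $\Re(G'/G)\le-1/2$.}
The argument goes back to P\'olya \cite{Po}. We have
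\[
Ze^ZG(Z)=-h(1)+h(0)e^Z+\int_0^1h'(t)e^{Z(1-t)}\,dt .
\]
For $\Re Z\le0$, $Z\ne0$, the sum of the last two terms has modulus less than $h(1)$, and at most $h(0)+o(1)$ as $|Z|\to\infty$. So $G$ has no zeros in the closed left half-plane, and $G(-Z)/(e^ZG(Z))$ is bounded and analytic there. This quotient has modulus $1$ on the axis, hence at most $1$ inside. Taking the normal derivative of its modulus proves the claim.

\smallskip
{\it Step 2. For $\ga\ge2$, there is a zero with $\Re Z>0$.}
Let $F(\omega)=e^{i\omega}G(i\omega)=\int_0^1h(1-s)e^{i\omega s}ds$. We claim that
\begin{equation}\label{F}
\Im F>1\ \text{ on }[\pi,\tfrac{3\pi}2],\qquad \Re F(\tfrac{3\pi}2)>0.
\end{equation}
For $\ga=2$, $h(1-s)=8(1+s)^{-3}$ is convex and decreasing. Use Jensen's inequality where the sine or cosine is positive. Where it is negative, use monotonicity for the sine and the chord bound for the cosine. With $d=\pi/\omega\in[2/3,1]$, we get
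\[
\pi\Im F(\omega)\ge\frac{16d}{(1+d/2)^3}-\frac{8d}{(1+d)^3}\ge4.5-1.152>\pi,
\]
\[
\Re F(\tfrac{3\pi}2)\ge\frac{16}{3\pi}\Big[\big(\tfrac67\big)^3-\big(\tfrac34\big)^3-\big(\tfrac12\big)^3\Big]>0 .
\]
For $\ga>2$, the ratio $h_\ga(1-s)/h_2(1-s)$ is a constant times $\tau^3\cosh\tau/\sinh^3\tau$. It decreases in $s$, because $3\sinh x\le x(2+\cosh x)$ for $x\geq 0$. At $s=1$ it equals $\varphi\coth\varphi\ge1$. Each integrand in \eqref{F} changes sign at most once, from positive to negative. So \eqref{F} persists.

By \eqref{F}, $\arg G(i\omega)=\arg F(\omega)-\omega$ passes through $-\pi$ at a point where $|G|>1$. Suppose $G(Z_0)=-g_0<0$ at a point $Z_0$ of the axis. By Step 1, the nearby solution of $G(Z)=-g$ has $\Re Z>0$ exactly when $g<g_0$. Hence
\[
S=\{g\ge1:\ G(Z)=-g\text{ for some }Z\text{ with }\Re Z>0\}
\]
is nonempty. Since $G\to0$ at infinity in the right half-plane, the points $Z$ belonging to a minimizing sequence in $S$ accumulate at a point where $G=-\inf S$. By the same observation, this point is not on the axis. The open mapping theorem now forces $\inf S=1$.

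\smallskip
{\it Step 3. For $0<\ga<2$, every imaginary zero moves to the right as $\ga$ increases.}
Use \eqref{h}, the inequality $1-\varphi\cot\varphi\ge\varphi^2/3$, and (twice) $3\sin x\le x(2+\cos x)$. They give
\[
\partial_\ga\ln h=\frac{\tau\tan\tau+3\tau\cot\tau-1-2\varphi\cot\varphi}{2\varphi\sin\varphi}
\ge\frac{\varphi}{3\sin\varphi}\ge\frac1{2+\ga/2}=:n .
\]
As $\int\partial_\ga h=1$, it follows that $|\partial_\ga G-nG|\le1-n(1+\ga)=n(1-\ga/2)$ on the axis.

Let $G(i\omega)=-1$ and $\beta=\arg G'(i\omega)$. Then $\int h\sin\omega t=0$ and $\int h\cos\omega t=-1$. By Cauchy-Schwarz and the monotonicity of $h$,
\[
|\Im G'|^2=\Big|\int(t-\tfrac23)h\sin\omega t\Big|^2
\le\frac{1+\ga}9\Big(1+\ga-\frac1{1+\ga}\Big)=\frac{2\ga+\ga^2}9 .
\]
Step 1 gives $\Re G'\ge1/2$. So $\cos^{-2}\beta\le1+\frac49(2\ga+\ga^2)\le e^\ga$, and $\cos\beta>1-\ga/2$. The zero is simple, and
\[
|G'|\,\Re\frac{dZ}{d\ga}=-\Re(e^{-i\beta}\partial_\ga G)\ge n\big(\cos\beta-1+\ga/2\big)>0 .
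\]

For $0\le\ga\le2$, the zeros in the closed right half-plane stay bounded. There are none for $\ga=0$, and there is one in the open half-plane for $\ga=2$. The lemma follows.
\end{proof}

\subsection{The limiting front}

A {\it limiting front} is a pair of positive functions $(U,V)$ on an interval $(-\infty,\xi^*)$, $\xi^*\le\infty$, such that
\begin{equation}\label{hyp}
V'>0,\qquad \ka V'U'=Uf,\qquad V''=V-U,
\end{equation}
with the following behavior at the ends. As $\xi\to-\infty$, $e^{-\xi}V\to1$ and $U=O(e^{N\xi})$ for every $N$. As $\xi\to\xi^*$, $(U,V,V')\to(1,1,0)$. Note that $V'<V$, since $(V^2-V'^2)'=2UV'$.

\begin{lem}\label{limfront}
There is at most one limiting front. It has $\xi^*=\infty$. There is $\xi_m$ such that $U'>0$ for $\xi<\xi_m$, while $U'<0$ and $1<U\le(1-\ka)^{-1/2}$ for $\xi>\xi_m$.
\end{lem}

\begin{proof}
We have $f(-\infty)=1$, and $f'=-\ka V'<0$ at any zero of $f$. If $f$ had no zero, then $U<1$ and $\ka(UV')'=U(1-U)>0$, contrary to $V'\to0$. So $f$ has exactly one zero $\xi_m$.

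Take $v=V\in(0,1)$ as the variable, and put $u=U$, $y=V'^2$. With a dot for $d/dv$,
\[
\ka y\dot u=uf,\qquad \dot y=2(v-u),\qquad \ka(u^2y)\dot{}=2u^2(1-u).
\]
For $v\ge v_m=V(\xi_m)$ we have $u-v\ge(1-v)/(1-\ka)$. Hence $v_m^2\ge y(v_m)\ge(1-v_m)^2/(1-\ka)$, which gives $u(v_m)=(1-\ka v_m)/(1-\ka)\le(1-\ka)^{-1/2}$. Moreover, for $v\ge v_m$,
\[
\frac\ka{1-\ka}\,y\ge\ka u^2y\ge2\int_v^1(u-1)=y-(1-v)^2 .
\]
So $y\le C(1-v)^2$, and $\xi^*=\infty$.

Given two limiting fronts, put $d=u_1-u_2$, $\omega=\ln(u_1/u_2)$ and $\zeta=y_2-y_1$. Then
\begin{equation}\label{diff}
\ka y_1\dot\omega=-(1-\ka)d+\frac{f_2}{y_2}\,\zeta,\qquad \dot\zeta=2d,\qquad \zeta(0)=\zeta(1)=0 .
\end{equation}
Since $u_i=O(v^N)$ and $y_i\sim v^2$, the limit $\omega(0+)$ exists, and $|\dot\omega|\le C\sup_{(0,v)}|\omega|$ away from $v=1$. If $\omega(0+)=0$, then $\omega\equiv0$ and the fronts coincide.

Suppose $\omega(0+)>0$. Since $\zeta(1)=0$, $\omega$ has a first zero $v_0$. There $\zeta>0$, so $f_1=f_2\le0$ by \eqref{diff}. On $[v_0,1)$, both $u_i$ are therefore decreasing, with $1<u_i^2<2$. Let
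\[
H=u_1^2y_1-u_2^2y_2+2\zeta=(u_1+u_2)y_1d+(2-u_2^2)\zeta .
\]
Then $H(v_0)>0$ and $\dot H=-2\beta d$, where
\[
\beta=\ka^{-1}(u_1^2+u_1u_2+u_2^2-u_1-u_2)-2
\]
is positive and decreasing. If $\zeta=0<H$, then $d>0$ and $\dot\zeta>0$. If $H=0<\zeta$, then $d<0$ and $\dot H>0$. Finally, $\zeta+H/\beta$ is nondecreasing while $H>0$. So $\zeta$ and $H$ stay positive, and $\zeta+H/\beta$ is bounded away from $0$. This contradicts $\zeta(1)=H(1)=0$.
\end{proof}

For the limiting front and a bounded function $W$, put
\[
\langle W\rangle=\frac12\int_\R e^{-\xi}UW\,d\xi,\qquad \mathcal NW=\ka(qz'+z),\quad z=K*(UW).
\]
Then $\langle1\rangle=1$ and $\mathcal N1=1-(1-\ka)U$.

\begin{lem}\label{inner}
Let $\Re\lambda\ge0$. Let $W$ be bounded, with a limit $W_-$ at $-\infty$, and suppose that
\begin{equation}\label{inlin}
\ka V'W'+\big(\lambda+(1-\ka)U\big)W+\mathcal NW=0,\qquad \langle W\rangle=-\lambda W_- .
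\end{equation}
If $\lambda=0$, or if $\ka\le1/6$, then $W\equiv0$.
\end{lem}

\begin{proof}
We will use the identity
\begin{equation}\label{z}
z(\xi)=\langle W\rangle e^\xi-\int_{-\infty}^\xi\sinh(\xi-y)\,U(y)W(y)\,dy
\end{equation}
and the derivative of the relation $\ka V'q=f$, namely
\begin{equation}\label{q0}
\ka V'q'=-\big(\ka V+(1-2\ka)U\big)q-\ka V' .
\end{equation}

Let $\lambda=0$. Then $z,z'=O(e^{N\xi})$ at $-\infty$. Put
\[
\omega=W-qz/V',\quad d=U\omega,\quad \zeta=2(V''z-V'z'),\quad H=2Uyd+(2-U^2)\zeta,
\]
with $y=V'^2$. By \eqref{inlin} and \eqref{q0}, these satisfy \eqref{diff} and $\dot H=-2\beta d$, with both fronts equal to $(U,V)$. Also $H\to0$ as $v\to1$. The preceding proof, applied to real and imaginary parts, gives $\omega=\zeta=0$. So $z$ is a multiple of $V'$. By its decay, $z=0$, and hence $W=0$.

Now let $\ka\le1/6$ and $W\not\equiv0$. Put $Y=W-W_-$ and $\mathcal TY=\langle Y\rangle-\mathcal NY$. Since $\langle Y\rangle=-(1+\lambda)W_-$, we have $Y\not\equiv0$ and
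\begin{equation}\label{Y}
\ka V'Y'+\big(\lambda+(1-\ka)U\big)Y=\mathcal TY,\qquad Y(-\infty)=0,\qquad \mathcal T1=(1-\ka)U .
\end{equation}
Normalize $\langle|Y|\rangle=1$ and put $P=|Y|-1$, so that $\langle P\rangle=0$. We will show that $\langle P\rangle<0$.

\smallskip
{\it Step 1. Positivity of the kernel.}
The kernel of $\mathcal T$ is
\[
\tfrac12U(y)\Big[e^{-y}-\ka e^{-|\xi-y|}\big(1+q(\xi)\operatorname{sgn}(y-\xi)\big)\Big].
\]
It is nonnegative in $y$ whenever $\ka e^\xi(1+|q(\xi)|)\le1$. The function $\ka e^\xi(1+q)$ tends to $1$ at $-\infty$, and by \eqref{q0} it decreases while $q>0$. So the condition holds for $\xi\le\xi_m$.

Lemma \ref{limfront} gives $U<1.1$, and hence $V'<0.55$. If $\xi>\xi_m$ and $q=-1/8$, the right side of \eqref{q0} is at least $\frac18(\frac23-7\ka V')>0$. Thus $-1/8<q<0$ for $\xi>\xi_m$. The kernel is therefore nonnegative for $\xi\le\xi_1:=\max\{\xi_m,\ln\frac5{6\ka}\}$. By \eqref{Y} and \eqref{z}, for $\xi\le\xi_1$,
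\begin{equation}\label{P}
\ka V'P'+(1-\ka)UP\le\mathcal TP=\ka\int_{-\infty}^\xi\big[\sinh(\xi-y)+q(\xi)\cosh(\xi-y)\big]U(y)P(y)\,dy .
\end{equation}

{\it Step 2. The range $\xi\le\xi_m$.}
Let $I(\xi)=\int_{-\infty}^\xi U/(\ka V')$. Since $P(-\infty)=-1$ and the bracket in \eqref{P} is nonnegative, $P\le-e^{-(1-\ka)I}$. From $V'<V$ we get $(\ln(e^{-\xi}V'))'\ge-\ka I'$, so $e^{-\xi}V'\ge e^{-\ka I}$. From $U'=fI'\le(1-(1-\ka)U)I'$ and $U(\xi_m)>1$ we get $I(\xi_m)\ge\ln(1/\ka)$. Hence
\[
\frac12\int_{-\infty}^{\xi_m}e^{-\xi}UP\le-\frac\ka2\int_{-\infty}^{\xi_m}I'e^{-I}\le-\frac\ka2(1-\ka)\le-\frac5{12}\ka .
\]

{\it Step 3. The range $\xi_m<\xi\le\xi_1$.}
The positive part of the kernel in \eqref{P} has mass at most $\ka(e^\xi-V)\le\frac56-\ka V$. The negative part has mass at most $1.1\ka(1-\sqrt{1-q^2})\le0.009\ka$. Also $(1-\ka)U\ge1-\ka V$ and $P\ge-1$. At a positive maximum of $P$ over $(-\infty,\xi_1]$, \eqref{P} therefore gives $P\le0.054\ka$.

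\smallskip
{\it Step 4. The range $\xi>\xi_1$.}
Here $\mathcal N$ has a positive kernel. With $E=\sup|Y|$, \eqref{Y} gives
\[
\ka V'|Y|'+(1-\ka)U|Y|\le1+\big(1-(1-\ka)U\big)E .
\]
Since $U>1$, either $E\le1+0.054\ka$ or $(1-2\ka)E\le1$. In both cases $P\le1/2$. Moreover $\frac12\int_{\xi_1}^\infty e^{-\xi}U\le0.66\ka$.

Adding the three ranges, $\langle P\rangle\le(-\frac5{12}+0.054+0.33)\ka<0$. This is a contradiction.
\end{proof}

\section{Forced wave solutions in Case 1}

In Sections 3.1 and 3.2 we fix $\ka\in(0,1/2)$ and consider forced fronts $U_n$ with parameters $\ep_n\to0$ and $\ga_n\to\ga_0>-2$. We omit the index $n$. Statements hold for large $n$, with constants independent of $n$. Estimates involving $e^{N\xi}$ hold for each fixed $N$.

\subsection{The shape of the fronts}

Put
\[
p=\ep q,\qquad a=\frac{\ka V'}\ep-\ga,\qquad A=\frac\ka{2\ep}\int_\R e^{-x}U\,dx,\qquad s=\ln\frac\ka{\ep A},\qquad \xi=x-s .
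\]
Equation \eqref{steady} becomes
\begin{equation}\label{ric}
\ep p'=-p^2+ap-R+\ka V+(1-\ka)U .
\end{equation}
In particular,
\begin{equation}\label{trap}
p'>0\quad\text{wherever }p=1\text{ and }a\ge2 .
\end{equation}

\begin{lem}\label{position}
We have $A\to\ga_0+2$. Moreover,
\begin{equation}\label{small}
U\le C_Ne^{N\xi}\ \text{ on }\R,\qquad U\le Ce^{-c_0/\ep}\ \text{ on }(-\infty,1],
\end{equation}
and $V,V'=e^\xi+O(e^{N\xi})$ for $\xi\le0$.
\end{lem}

\begin{proof}
Since $V'\ge-\frac12\int_{-\infty}^xU$, Lemma \ref{basic}(2) gives $a\ge-C$ for $x\le\ep$. On $(-\infty,-\ep y_0]$ we have $p>0$, and $\ep p'\ge|R_-|/2$ wherever $p$ is small. Hence $p\ge p_*$ there, for a constant $p_*\in(0,1)$. So $A$ is finite, and as in \eqref{z},
\begin{equation}\label{a}
a=Ae^x-\ga-\frac\ka\ep\int_{-\infty}^x\cosh(x-y)U(y)\,dy .
\end{equation}
By Lemma \ref{basic}(1),
\begin{equation}\label{UA}
U(x)\le C\ep Ae^x\qquad(x\ge0).
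\end{equation}
If $A$ is bounded, then $a$ is bounded for $x\le\ep$. Harnack's inequality in the variable $x/\ep$ then gives
\begin{equation}\label{har}
\sup_{x\le0}U\le CU(0)\le C\ep .
\end{equation}

Suppose $A\ge\ga+2+\delta$ along a subsequence. Whether $A$ is bounded or tends to infinity, $\sup_{x\le0}U=o(A)$. By \eqref{a}, $a\ge2$ on a fixed interval $[-\delta',0]$. On $[-\delta',-\ep y_0]$ we then have $\ep p'\ge|R_-|$ while $p\le1$, so $p(-\ep y_0)>1$. As $U$ is bounded, there is a first $x>-\ep y_0$ with $p(x)=1$. By \eqref{trap}, $a(x)<2$, so $x>0$. But $p\ge p_*$ on $(-\infty,x)$, so the integral in \eqref{a} is at most $C\ep U(x)$. Then \eqref{UA} gives $a(x)\ge(1-C\ep)Ae^x-\ga\ge2$, a contradiction.

Thus $A$ is bounded, and $p>0$ and $U,V=O(\ep)$ on $[0,1]$. Suppose $A\le\ga+2-\delta$. Then $a\le2-\delta/2$ on a fixed interval $[0,\delta']$, and $\ep p'\le-c_0(1+p^2)$ there. This is impossible. So $A\to\ga_0+2$.

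Next we show that, for a small constant $c_1$,
\[
p(x)\ge c_1e^{-x}\qquad\text{if }x\ge0\text{ and }U(x)\le\delta_0 .
\]
Otherwise, since $a\le Ce^x$ on $[x,x+1]$, we have $\ep p'\le Cc_1-\delta_0\le-\delta_0/2$ to the right of $x$, as long as $p>0$ and $U\le2\delta_0$. So $p$ vanishes within distance $2\ep c_1/\delta_0$. Over this distance $\ln U$ grows by at most $2c_1^2/\delta_0<\ln2$. This contradicts Lemma \ref{basic}(1).

By \eqref{UA}, it follows that $q\ge c_0e^{-\xi}$ on $[0,s-C]$. Hence $U\le C\exp(-c_0e^{-\xi})$ for $x\ge0$. Together with \eqref{har} and $p\ge p_*$, this proves \eqref{small}. The last assertion follows from the analogue of \eqref{z}.
\end{proof}

Fix $L_0$ so that $U\le\delta_0$ and $V'\ge e^\xi/2$ for $\xi\le2-L_0$. Put
\[
x_1=s-L_0,\qquad B=2p-a,\qquad k=\ka e^\xi(1+q)=Ae^x(p+\ep).
\]
For $x>0$, define $p_0(x)\in(0,1)$, $g(x)$ and $k_0(x)$ by
\[
p_0+\frac1{p_0}=(\ga_0+2)e^x-\ga_0,\qquad g=\frac1{p_0}-p_0,\qquad k_0=1+\ga_0p_0+p_0^2 .
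\]
Then $p_0'=-k_0/g$. So $\vartheta(x):=\int_x^\infty dy/g=\theta(p_0(x))$, and
\begin{equation}\label{Dx}
D_{\ga_0}(\Lambda)=1-\int_0^\infty e^{-\Lambda\vartheta}k_0'\,dx .
\end{equation}

\begin{lem}\label{outer}
\begin{itemize}
\item[(1)] Locally uniformly on $(0,\infty)$, $B\to-g$ and $k\to k_0$, together with their first derivatives.
\item[(2)] On $[1,x_1]$,
\[
-B\ge c_0e^x,\quad 0<p\le Ce^{-x},\quad |k-1|\le C(e^{-x}+e^\xi),\quad |\ep k''+Bk'|\le C(1+\ep^{-1}e^{2\xi}).
\]
\item[(3)] On $(-\infty,1]$, $p$, $B$ and the total variation of $k$ are bounded. For fixed $Y>0$ and $\delta\in(0,1)$, we have $B\ge c_Y>0$ on $(-\infty,\ep Y]$ and
\[
\limsup\int_{\ep Y}^\delta|k'|\le C(Y^{-1}+\sqrt\delta).
\]
\end{itemize}
\end{lem}

\begin{proof}
Fix $\delta>0$. By Lemma \ref{position}, $a\ge2+c_\delta e^x$ on $[\delta,x_1+2]$. We claim that
\begin{equation}\label{p1}
p<1\ \text{ on }[\delta,x_1+2]\text{ and wherever }V'\ge\delta .
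\end{equation}
If not, \eqref{trap} yields a point where $p\ge1$ and $V'$ exceeds a fixed positive number. Beyond that point, as long as $p\ge1$, $V'$ can decrease by at most $\int U\le2\ep$. So $a\ge2$, and $p\ge1$ persists forever. This contradicts the boundedness of $U$.

For $x>0$, \eqref{ric} reads $\ep p'=(a-p)p-f$. Backward integration gives $p\le Ce^{-x}$ on $[\delta,x_1+1]$. On compact subsets of $(0,\infty)$,
\[
\ep(p-p_0)'=(p_0^{-1}-p)(p-p_0)+o(1),
\]
so $p\to p_0$ there. Outside $[-\ep y_0,0]$ we may differentiate \eqref{ric}:
\begin{equation}\label{ric2}
\ep p''+Bp'=a'p+\ka V'+(1-\ka)U' .
\end{equation}
On $[\delta,x_1+1]$ the right side is $k+O(e^{N\xi})$. Backward integration gives $p'\to p_0'$ locally uniformly, and $|p'|\le Ce^{-x}$ on $[1,x_1]$. This proves (1).

The bound on $k-1$ follows from $ap=f+p^2+\ep p'$. By \eqref{ric2}, on $[1,x_1]$,
\[
\ep k''+Bk'=Ae^x\big[2\ep p'+(\ep+2p+\ga)(p+\ep)\big]+O(\ep^{-1}e^{N\xi}).
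\]
This proves (2).

On $(-\infty,-\ep y_0]$, $a$ and $a'$ are bounded and $U,V\to0$. The function $p$ is bounded there, since a large value would blow up to the left. For constant $a$, the only solution of $\dot p=-p^2+ap-R_-$ that is positive on a left half-line is the positive equilibrium. Passing to limits in the variable $x/\ep$, we get $B-\sqrt{a^2-4R_-}\to0$ uniformly on $(-\infty,-\ep y_0]$. Forward integration in \eqref{ric2} gives $|p'|\le C$ there.

Next, $p(\ep y)\to\bar p(y)$ locally uniformly, where
\[
\bar p'=1-R-(\bar p-1)^2,\qquad \bar p(-y_0)=1+\sqrt{1-R_-}.
\]
So $\bar p>1$ everywhere, and $\bar p\le1+1/y$ for $y>0$. Also $B(\ep y)\to2(\bar p-1)$.

Finally, the right side of \eqref{ric2} is positive on $(0,1]$ and $p'(1)<0$. Hence $p$ decreases on $[0,1]$. Since $1-p_0(\delta)\le C\sqrt\delta$, part (3) follows.
\end{proof}

\begin{lem}\label{conv}
The limiting front $(U_0,V_0)$ exists, and $(U,V)(s+\cdot)\to(U_0,V_0)$ in $C^1_{\rm loc}(\R)$. For every $\delta>0$ there is $L$ such that $|U-1|+|q|\le\delta$ for $\xi\ge L$ and large $n$.
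\end{lem}

\begin{proof}
Along a subsequence, $V(s+\cdot)\to V_0$ in $C^1_{\rm loc}$. Let $(-\infty,\xi^*)$ be the maximal left half-line on which $V_0'>0$. On its compact subsets, $p<1$ by \eqref{p1}. Also $p\ge-2$ there, since otherwise \eqref{ric} would force blow-up within distance $O(\ep)$. Backward integration in
\[
\ep^2q'=(\ka V'-\ep\ga-\ep p)q-f
\]
shows first that $q$ is locally bounded, and then that $\ka V'q-f\to0$. So $U(s+\cdot)$ converges in $C^1_{\rm loc}(-\infty,\xi^*)$ to a solution $U_0$ of \eqref{hyp}. It is positive: otherwise $U_0\equiv0$ and $V_0=e^\xi$ would be unbounded. By Lemma \ref{basic}(1), $U\ge c_0$ on $[x_1-1,\infty)$.

We claim that
\begin{equation}\label{slave}
\bar x_n\ge x_1\ \text{ and }\ V'(\bar x_n)\to0\quad\Longrightarrow\quad f(\bar x_n)\to0 .
\end{equation}
Let $h=\ep+|V'(\bar x)|$, $\tau=|\ln h|^{-1/2}$ and $\psi(x)=\ln(1+(x-\bar x)^2/h^2)$. Since $|V'|\le h+2|x-\bar x|$, we have $|\ep^2\psi''+(\ep\ga-\ka V')\psi'|\le C$. The maximum of $U-\tau\psi$ is attained at a point $y$ with $|y-\bar x|\le he^{1/\tau}\to0$ and $U(y)\ge U(\bar x)$. There \eqref{steady} gives $f(y)\ge-C\tau$. Hence $f(\bar x)\ge-o(1)$. The minimum of $U+\tau\psi$ gives the opposite bound.

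Now $(1-\ka)V''=V-1+f$. By \eqref{slave}, local maxima of $V$ on $[x_1,\infty)$ are at most $1+o(1)$, and local minima are at least $1-o(1)$. Since $V(\infty)=1$,
\begin{equation}\label{mono}
\min\{V(x),1\}-o(1)\le V(y)\le1+o(1)\qquad(y\ge x\ge x_1).
\end{equation}
Thus $V_0\le1$ is nondecreasing on $\R$, and $V_0'\to0$ as $\xi\to\xi^*$. If $V_0(\xi^*)<1$, then \eqref{slave} gives $V_0''\le-c_0$ in a neighborhood of $\xi^*$, which is two-sided if $\xi^*<\infty$. This contradicts monotonicity. So $V_0(\xi^*)=1$, and $U_0\to1$ by \eqref{slave}. Hence $(U_0,V_0)$ is a limiting front. By Lemma \ref{limfront}, $\xi^*=\infty$ and the whole sequence converges.

For $\xi\ge L$ with $L$ large, $V-1$ is small by \eqref{mono}. Then $V'$ is small by interpolation, and $U-1$ is small by \eqref{slave}. Equation \eqref{ric2} can be written as
\[
\ep^2q''+\ep Bq'-\big(\ka V+(1-2\ka)U\big)q=\ka V',\qquad q(\infty)=0 .
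\]
So $\sup_{\xi\ge L}|q|\le|q(s+L)|+C\sup_{\xi\ge L}|V'|$. It remains to choose a large $L$ at which $U_0'$ is small.
\end{proof}

\subsection{The linearized problem}

We treat eigenvalues and uniqueness together. Let $\hat U$ be a second sequence of forced fronts with the same parameters. We allow $\hat U\ne U$ only when $\lambda=0$. From now on,
\[
B=p+\hat p-\hat a,\qquad \tilde U=\int_0^1U^\tau\hat U^{1-\tau}d\tau,\qquad \cM=\ep\partial_x^2+B\partial_x .
\]
Since $s-\hat s\to0$, the bounds and limits obtained in Section 3.1 for $B$ and $U$ hold for this $B$ and for $\tilde U$. Fix $\Phi\in C_c^\infty((1,2))$. For a scalar $t$ and $\Re\lambda\ge0$, consider
\begin{equation}\label{w}
\lambda w-\ep\cM w+(1-\ka)\tilde Uw+\ka(qz'+z)=\ep t\Phi,\qquad z=K*(\tilde Uw).
\end{equation}
This equation arises in two ways. In both, $w$ is bounded for each fixed large $n$.

First, $w=\ln(U/\hat U)$ solves \eqref{w} with $\lambda=t=0$. It is bounded because forward integration in the difference of the equations \eqref{ric} gives $p-\hat p=O(e^x)$ at $-\infty$.

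Second, let $\hat U=U$, and let $\phi$ be a bounded solution of $(\lambda-\cL)\phi=\ep tU\Phi$. Then $w=\phi/U$ solves \eqref{w}. On $(-\infty,-\ep y_0]$ we have $\mathcal P|\phi|\le C_nU(|z|+|z'|)$, where
\[
\mathcal P=-\ep^2\partial_x^2+\ep a\partial_x+|R_-|+\ka V+(1-\ka)U .
\]
Comparison with $e^{2x}$ gives $\phi=O(e^{2x})$, so $z,z'=O(e^x)$. Since $\mathcal P(U(2-e^x))=\ep(\ep+B)Ue^x$, a second comparison gives $\phi=O(U)$.

\begin{prop}\label{key}
There is $\eta\in(0,1)$ such that, with $\|w\|=\sup_{x\ge\eta}|w|$, the following hold. A bounded solution of \eqref{w} with $\|w\|=0$ vanishes identically. Let $w_n$ be bounded solutions with $\|w_n\|\le1$ and $t_n\to t_0$, and put $\Lambda_n=\lambda_n/\ep_n$.
\begin{itemize}
\item[(1)] If $\Lambda_n\to\Lambda_0$ and $D_{\ga_0}(\Lambda_0)=0$, then $t_0\int e^{-\Lambda_0\vartheta}\Phi/g\,dx=0$.
\item[(2)] If $\Lambda_n\to\Lambda_0$, $D_{\ga_0}(\Lambda_0)\ne0$ and $t_0=0$, then $\limsup\|w_n\|<1$.
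\item[(3)] If $|\Lambda_n|\to\infty$, $t_n=0$ and $\ka\le1/6$, then $\limsup\|w_n\|<1$.
\end{itemize}
\end{prop}

\begin{proof}
We pass to subsequences freely. Let $\rho=\exp(\ep^{-1}\int_0^xB)$.

\smallskip
{\it Step 1. Reduction of the nonlocal term.}
Let $S=\sup_{x\le\eta}\tilde U^{1/2}|w|$. By \eqref{small}, $|z|+|z'|\le C(\|w\|+S)e^\xi$. Hence
\[
-\ep^2(\rho|w|')'\le C(\|w\|+S)\rho e^x\qquad(x\le\eta).
\]
By Lemma \ref{outer}(3), $\rho(-\infty)=0$ and $\rho(y)\le e^{C\eta/\ep}\rho(x)$ for $y\le x\le\eta$. Two integrations give
\[
\sup_{x\le\eta}|w|\le\|w\|+C\ep^{-2}e^{C\eta/\ep}(\|w\|+S).
\]
Since $\tilde U\le Ce^{-c_0/\ep}$ for $x\le1$, we can fix $\eta$ so small that $S\le o(1)\|w\|$. This proves the first assertion. It also gives $|\tilde Uw|\le C_Ne^{N\xi}$ when $\|w\|\le1$.

Consequently $\sigma=\frac12\int e^{-\xi}\tilde Uw$ is bounded, and $z,z'=\sigma e^\xi+O(e^{N\xi})$ for $\xi\le0$. Also $|q|\le Ce^{-\xi}$ for $x\le x_1$. With $m=\sigma/\ep$, equation \eqref{w} becomes
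\begin{equation}\label{out}
\Lambda w-\cM w=-mk+t\Phi+O(\ep^{-1}e^{N\xi})\qquad(x\le x_1).
\end{equation}

{\it Step 2. An adjoint identity.}
Fix $X\ge\eta$ and let $Q(x)=\int_{-\infty}^x\rho$, so that $\ep Q''=BQ'$. There is a function $J$ on $(-\infty,X]$ with
\[
\ep J''-BJ'=\Lambda J,\qquad J(X)=1,\qquad |J|\le Q/Q(X)\le1 .
\]
Indeed, solve the problem on $[-l,X]$ with $J(-l)=0$, apply the maximum principle, and let $l\to\infty$. Interpolation gives $\ep|J'|\le C(1+|\lambda|^{1/2})$. We have
\[
(\Lambda Jw-\ep J'w')'=J'(\Lambda w-\cM w).
\]
Integrating and using \eqref{out}, we obtain
\begin{equation}\label{adj}
\Lambda w(X)-\ep J'(X)w'(X)=-m\Big(k(X)-\int_{-\infty}^XJk'\Big)+t\int_{-\infty}^XJ'\Phi+o(1+|\Lambda|).
\end{equation}

By Lemma \ref{outer}(3), $Q(\ep Y)\le\ep\rho(\ep Y)/c_Y$. Also $Q(X)\ge\ep(Y'-Y)\rho(\ep Y)$ for every fixed $Y'>Y$. So $J\to0$ uniformly on $(-\infty,\ep Y]$ for each $Y$. The same lemma then gives
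\begin{equation}\label{edge}
\limsup\int_{-\infty}^\delta|Jk'|\le C\sqrt\delta\qquad(0<\delta<\eta).
\end{equation}

We will also use the barrier $\Theta=e^{-X}-e^{-x}+e^\xi$ on $[X,x_1]$, for $X\ge2$. By Lemma \ref{outer}(2),
\begin{equation}\label{bar}
-\cM\Theta\ge c_0(1+\ep^{-1}e^{2\xi}),\qquad \Theta(X)\ge0,\qquad \Theta(x_1)\ge c_0 .
\end{equation}

{\it Step 3. The region $x\le x_1$ when $\Lambda\to\Lambda_0$.}
Testing \eqref{out} against a bump function in $(1,2)$ shows that $m$ is bounded. Let $m\to m_0$. By backward integration, $w'$ is locally bounded on $[\eta,\infty)$. So $w\to w_0$ locally uniformly there, and
\begin{equation}\label{w0}
\Lambda_0w_0+gw_0'=-m_0k_0+t_0\Phi .
\end{equation}
By \eqref{out} and \eqref{bar}, $|w-w(X)|\le C\Theta$ on $[X,x_1]$. Hence $W_-=w_0(\infty)$ exists, and
\begin{equation}\label{match}
\limsup\sup_{X\le x\le s-L}|w-W_-|\le C(e^{-X}+e^{-L})\qquad(X\ge2,\ L\ge L_0).
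\end{equation}
By forward integration, $J'$ is locally bounded on $(0,X]$, and $J\to e^{-\Lambda_0(\vartheta(x)-\vartheta(X))}$. In \eqref{adj}, let $n\to\infty$ using \eqref{edge}, and then let $X\to\infty$. By \eqref{Dx},
\begin{equation}\label{disp}
\Lambda_0W_-=-m_0D_{\ga_0}(\Lambda_0)+t_0\Lambda_0\int e^{-\Lambda_0\vartheta}\,\frac\Phi g\,dx .
\end{equation}

{\it Step 4. The region $x\le x_1$ when $|\Lambda|\to\infty$.}
Here $\hat U=U$ and $t=0$. The equation for $J$ shows that $J\to0$ weakly on $(0,X)$. By \eqref{edge} and Lemma \ref{outer}(1), $\int_{-\infty}^XJk'\to0$.

Let
\[
\Gamma=\tfrac12\big(g(X)+\sqrt{g(X)^2+4\lambda}\,\big),\qquad \varrho=\Gamma-g(X)=\lambda/\Gamma .
\]
Then $\Re\varrho\ge0$, $\Re\Gamma\ge|\Gamma|/\sqrt2$ and $|\varrho|\ge c_0\ep(1+|\lambda|^{1/2})$. The function $y=\ep J'-\varrho J$ solves
\[
\ep y'=(B-\varrho)y+(B+g(X))\varrho J .
\]
Forward integration on $[X-\sqrt\ep,X]$ gives $y(X)=o(|\varrho|)$. Put $\alpha=m/\Lambda=\sigma/\lambda$. Dividing \eqref{adj} by $\Lambda$, we find
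\[
w-(1+o(1))\frac\ep\Gamma w'=-\alpha k_0+o(1+|\alpha|)\quad\text{at }X .
\]
This holds locally uniformly for $X\in[\eta,\infty)$, since the argument allows convergent sequences $X_n$. Backward integration gives $w=-\alpha k_0+o(1+|\alpha|)$. Since $\|w\|\le1$, $\alpha$ is bounded. Let $\alpha\to\alpha_0$. Then $w\to w_0=-\alpha_0k_0$ locally uniformly on $[\eta,\infty)$.

By \eqref{out} and Lemma \ref{outer}(2), $|(\Lambda-\cM)(w+\alpha k)|\le C(1+\ep^{-1}e^{2\xi})$ on $[X,x_1]$. So \eqref{bar} gives $|w+\alpha k|\le o(1)+C\Theta$. Thus \eqref{match} holds again, with $W_-=-\alpha_0$.

\smallskip
{\it Step 5. The region of bounded $\xi$.}
Suppose $\lambda\to\lambda_0\in\mathbb C$. In cases (1) and (2), $\lambda_0=0$. Since $\ep B\to-\ka V_0'<0$ locally uniformly in $\xi$, backward integration in \eqref{w} bounds $w'$ locally. So $w(s+\cdot)$ converges to a bounded solution $W$ of the equation in \eqref{inlin} for $(U_0,V_0)$. By \eqref{match}, $W(-\infty)=W_-$. Moreover $\langle W\rangle=\lim\sigma=-\lambda_0W_-$, because $\sigma=\ep m$ in Step 3 and $\sigma=\lambda\alpha$ in Step 4. Lemma \ref{inner} gives $W\equiv0$.

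Suppose instead $|\lambda|\to\infty$. Then $W_-=-\lim\sigma/\lambda=0$, and $Uw=\lambda^{-1}\cL(Uw)\to0$ weakly in the variable $\xi$.

In every case, $W_-=0$, and $z,z'\to0$ locally uniformly in $\xi$.

\smallskip
{\it Step 6. Conclusion.}
In case (1), $\Lambda_0\ne0$ because $D_{\ga_0}(0)>0$. The claim follows from \eqref{disp}.

In case (2), \eqref{disp} gives $m_0=0$, and \eqref{w0} gives $w_0=W_-e^{\Lambda_0\vartheta}=0$. In case (3), $w_0=W_-k_0=0$. By \eqref{match}, we can therefore fix $L$ so that $|w|\le1/2$ on $[\eta,s-L]$. The maximum principle for \eqref{w} gives
\[
\sup_{\xi\ge-L}|w|\le\max\Big\{\frac12,\ \sup_{\xi\ge-L}\frac{\ka|qz'+z|}{(1-\ka)\tilde U}\Big\}.
\]
The quotient tends to $0$ on bounded sets of $\xi$. For large $\xi$, Lemma \ref{conv} bounds it by $\ka/(1-\ka)+\delta$, with $\delta$ arbitrarily small. Since $\ka<1/2$, we get $\limsup\|w\|<1$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

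\begin{proof}[Proof of Theorem \ref{T1}]
(1) Existence is Lemma \ref{exist}. Suppose there are two distinct fronts along a sequence $\ep_n\to0$. Normalize $w=\ln(U/\hat U)$ so that $\|w\|=1$. This contradicts Proposition \ref{key}(2), since $D_\ga(0)>0$. In the same way, $0$ is not an eigenvalue of $\cL$ for small $\ep$. By Lemmas \ref{limfront}, \ref{position} and \ref{conv}, $U=1/2$ at exactly one point, which is $s+O(1)=|\ln\ep|+O(1)$.

(2) By Lemma \ref{char}, $D_\ga$ has a zero $\Lambda_0$ with $\Re\Lambda_0>0$. Let $\mathcal D$ be any small closed disc around $\Lambda_0$. Choose $\Phi$ with $\int e^{-\Lambda_0\vartheta}\Phi/g\ne0$. Suppose that $\cL$ has no eigenvalue in $\ep\mathcal D$ along a sequence $\ep_n\to0$. Then
\[
w_n(\Lambda)=U^{-1}(\ep\Lambda-\cL)^{-1}(\ep U\Phi)
\]
solves \eqref{w} with $t=1$. It is analytic in $\Lambda\in\mathcal D$ for the norm $\|\cdot\|$, because $U$ has a positive infimum on $[\eta,\infty)$.

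These functions are uniformly bounded on $\partial\mathcal D$. Otherwise, dividing by the norm would contradict Proposition \ref{key}(2). By the maximum modulus principle, $\|w_n(\Lambda_0)\|\le C$. Then $w_n(\Lambda_0)/C$ contradicts Proposition \ref{key}(1).

So $\cL$ has an eigenvalue $\ep(\Lambda_0+o(1))$. In the original time scale this is $\sqrt{\nu r^*}\,(\Lambda_0+o(1))$.

(3) Suppose there are eigenvalues $\lambda_n$ with $\Re\lambda_n\ge0$ along a sequence $\ep_n\to0$. Normalize the eigenfunctions so that $\|\phi_n/U_n\|=1$. Along a subsequence, $\lambda_n/\ep_n$ either converges or tends to infinity. The first possibility contradicts Lemma \ref{char} and Proposition \ref{key}(2). The second contradicts Proposition \ref{key}(3).
\end{proof}

For Theorem \ref{T2} we use the following local consequence of the theorem of Chow, Mallet-Paret and Yorke \cite{CMY}. Let a smooth one-parameter family of vector fields have a branch of equilibria with invertible linearization. Suppose that imaginary eigenvalues occur at an isolated parameter value, and that the number of eigenvalues with positive real part changes there. Then nonconstant periodic orbits bifurcate from that equilibrium.

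\begin{proof}[Proof of Theorem \ref{T2}]
Fix a small $\delta>0$ and let $I=[\ga^*-\delta,\ga^*+\delta]$. Proposition \ref{key} allows $\ga$ to vary with $n$. So, for small $\ep$, the front is unique and $\cL$ is invertible for all $\ga\in I$. By the implicit function theorem, the front depends analytically on $\ga$. It is stable at the left endpoint of $I$ and unstable at the right endpoint. Let $\ga_\ep$ be the infimum of the unstable values in $I$. It is an interior point.

Locally in $\ga$, let $\lambda_i$ be the eigenvalues near the imaginary axis. The product $\prod_{i,j}(\lambda_i+\lambda_j)$ is analytic in $\ga$. For $\ga\le\ga_\ep$, it vanishes exactly when there is an imaginary eigenvalue. There is none at the left endpoint. By analytic continuation along $[\ga^*-\delta,\ga_\ep]$, the product does not vanish identically near $\ga_\ep$. Hence there are no imaginary eigenvalues in a punctured neighborhood of $\ga_\ep$. The number of unstable eigenvalues changes at $\ga_\ep$ from zero to a positive number.

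Equation \eqref{scaled} is semilinear, and its center subspace is finite-dimensional. The result quoted above therefore applies on a center manifold \cite[Chapter 6]{He}. It gives nonstationary periodic solutions converging to the front.

These solutions have a positive lower bound on $[-\ep y_0,\infty)$. To the left of $-\ep y_0$, they solve a linear parabolic equation with negative zero-order coefficient. So they are positive there and decay at $-\infty$. They tend to $1$ at $+\infty$ by Lemma \ref{liou}. Since $\delta$ is arbitrary, we may arrange that $\ga_\ep\to\ga^*$.
\end{proof}

\section{Forced wave solutions in Case 2}

In this section $|\ga|<2$. We fix $\ep$ so small that Theorem \ref{T1} applies to $r_1$ with speed $c$ and to $r_2$ with speed $-c$. Let $U_1,U_2$ be the two fronts. We may assume that their linearizations $\cL_1,\cL_2$ are invertible. We keep the letter $L$ for the rescaled length of the patch. Let $U_L$ be any forced pulse and $\cL_L$ its linearization.

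\begin{lem}\label{glue}
\begin{itemize}
\item[(1)] $U_L-U_1(\cdot)U_2(L-\cdot)\to0$ in the $C^1$ norm as $L\to\infty$.
\item[(2)] Let $\mathcal K\subset\{\Re\lambda\ge0\}$ be a compact set containing no eigenvalue of $\cL_1$ or $\cL_2$. Then, for large $L$,
\[
\|\phi\|_\infty\le C\|(\lambda-\cL_L)\phi\|_\infty\qquad(\lambda\in\mathcal K).
\]
The same holds for the linearization at the average of two forced pulses.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose $U_L(x_L)\to0$ for some $x_L\in[0,L]$. As in Lemma \ref{exist}, we obtain a positive solution of \eqref{lin0} on a half-line. This is impossible for $|\ga|<2$. So $U_L\ge c_0$ on $[0,L]$.

By Lemma \ref{liou}, $U_L$ is close to $1$ at points of $[0,L]$ far from both ends. By Lemma \ref{basic}(2), it is small far outside $[0,L]$. Every limit of $U_L$, or of $U_L(L-\cdot)$, is therefore a forced front. By Theorem \ref{T1}(1), these limits are $U_1$ and $U_2$. Elliptic estimates give convergence of the derivatives.

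(2) Otherwise there are $\lambda_L\to\lambda\in\mathcal K$ and $\phi_L$ with $\|\phi_L\|_\infty=1$ and $(\lambda_L-\cL_L)\phi_L\to0$. Translate to a point where $|\phi_L|\ge1/2$ and pass to the limit using (1). We obtain a bounded eigenfunction, with eigenvalue $\lambda$, of the linearization at one of four states: $U_1$, the reflection of $U_2$, the constant $1$, or the constant $0$ in an unfavorable medium. The first two are excluded by hypothesis. The last two are excluded by the maximum principle, since $\ka<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
A pulse exists by Lemma \ref{exist}. The nonlinearity in \eqref{scaled} is quadratic, so the difference of two pulses lies in the kernel of the linearization at their average. Lemma \ref{glue}(2) with $\mathcal K=\{0\}$ gives uniqueness.

The eigenvalues of $\cL_L$ with $\Re\lambda\ge0$ lie in a compact set independent of $L$. If $|\ga|<\ga^*$ and $\ka\le1/6$, both fronts are stable. Lemma \ref{glue}(2) then shows that the pulse is stable for large $L$.

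If $|\ga|>\ga^*$, one of the fronts is unstable. By reflection we may assume it is $U_1$. Let $\cL_1\phi=\lambda_0\phi$ with $\Re\lambda_0>0$ and $\phi\ne0$. Since $\phi$ vanishes at infinity, Lemma \ref{glue}(1) gives $(\lambda_0-\cL_L)\phi\to0$ uniformly.

Take a small closed disc around $\lambda_0$ containing no other eigenvalue of $\cL_1$ or $\cL_2$. Suppose $\cL_L$ has no eigenvalue in this disc along a sequence $L\to\infty$. By Lemma \ref{glue}(2), its resolvent is uniformly bounded on the boundary circle. By the maximum modulus principle, it is uniformly bounded at $\lambda_0$. This contradicts $(\lambda_0-\cL_L)\phi\to0$. Hence the pulse is unstable for large $L$.
\end{proof}

\end{document}
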